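\documentclass[aps,pra,twocolumn,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Independent control of the scattering length and dipole moment\\
of shielded open-shell molecules with static fields alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A static electric field can shield polar molecules from destructive collisions, but it then fixes both their dipole moment and their scattering length. Existing proposals separate these quantities by adding microwaves. We show that for $^2\Sigma$ molecules a perpendicular static magnetic field is enough. At a spin-rotation avoided crossing it tunes the dipole through zero, and a spin-resolved exchange of rotational excitation keeps the shield repulsive in every direction. The electric field remains free to set the scattering length. We prove this for the coupled-channel equations when the spin-rotation constant is small compared with the rotational constant and its reduced value $\tilde\gamma$ is large. At any fixed dipolar length above an explicit threshold, every real scattering length is attainable. At smaller dipolar lengths, including zero, every scattering length above an explicit value is attainable. In both cases the effective potential has no bound state, and the total two-body loss is bounded by a factor $\exp(-c\tilde\gamma^{1/6})$. For CaF, SrF and BaF, the magnetic fields required are 0.23 to 0.37~T.
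\end{abstract}

\maketitle

\section{Introduction}

A dilute gas of bosonic polar molecules has two interaction parameters, the s-wave scattering length and the dipolar length $a_{\rm dd}$. Their ratio decides whether a condensate is stable, and their sizes determine how strongly it is correlated. The molecules must also be kept apart, because pairs that reach short range are usually lost. This can be achieved with a static electric field \cite{Avdeenkov,WangQ,Gonzalez,Matsuda} or with microwaves \cite{KarmanHutson,Lassabliere}.

Static-field shielding uses the field-dressed rotor state $(\tilde n,m_n)=(1,0)$. For a molecule with rotational constant $b$ and dipole $\mu$, the pair state (1,0)+(1,0) crosses (0,0)+(2,0) at the field $F_{\rm X}=3.244\,b/\mu$. Just above this F\"orster resonance, the lower state repels the upper one. Mukherjee and Hutson \cite{MH} showed by coupled-channel calculations on six molecules that the field also tunes the scattering length, in some cases through zeroes and poles.

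With one field, however, each molecule is confined to a curve in the plane of scattering length and dipolar length. The space-fixed dipole stays near $-0.13\mu$ where shielding works best. Jung \emph{et al.}\ \cite{Jung} recently met this restriction in cooling NaRb to degeneracy. Without a bound state, the scattering length exceeds $a_{\rm dd}$ only very close to $F_{\rm X}$, where loss is fast.

The known remedies use oscillating fields. Gorshkov \emph{et al.}\ \cite{Gorshkov} proposed cancelling a static dipolar interaction with a microwave-induced one. Double microwave shielding \cite{Double} achieves a similar cancellation and has led to Bose-Einstein condensation \cite{Bigagli}. Closest to the present work, Wang \cite{Wang} and Ho \emph{et al.}\ \cite{Ho} added a microwave field to the F\"orster shield. They found numerically that both lengths can then be tuned widely, with low loss, and that the long-range well can be removed.

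Here we show that a molecule with an unpaired electron needs no oscillating field. A magnetic field brings the states (1,0) and $(1,\pm1)$, with opposite electron spins, into resonance. These are the rotor states that Ho \emph{et al.}\ couple with microwaves. A spin flip now supplies the energy of the photon, and the spin-rotation interaction supplies the coupling. The two states have static dipoles of opposite sign, so the magnetic field tunes the dipole itself through zero. The result is a two-dimensional set of interactions, all free of bound states, generated by a time-independent Hamiltonian. We give this set explicitly and prove an exponential bound on the loss at each point of it.

Several ingredients are known. Avoided crossings of $^2\Sigma$ molecules in combined fields have been used to orient molecules \cite{Friedrich} and to control their collisions with atoms \cite{Tscherbul,Abrahamsson}. F\"orster shielding of $^2\Sigma$ molecules has been studied at zero and low magnetic field, where the spin is mostly a spectator \cite{QB,CaF}. Walraven and Karman \cite{Walraven} found that spin structure can produce repulsion between molecules in different rotational states. Effective potentials for the ordinary F\"orster shield are given in ref.\ \cite{Effective}. We know of no earlier use of a Zeeman crossing to tune a F\"orster shield.

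Section \ref{sec:theory} sets up the scattering problem and relates it rigorously to an effective potential. Section \ref{sec:results} obtains this potential for crossed fields, proves the control theorem and considers particular molecules. Section \ref{sec:conclusions} discusses the scope of the results.

\section{Theory}
\label{sec:theory}

\subsection{Coupled-channel equations}

We describe each molecule by
\begin{equation}
\hat h=b\hat{\bm n}^2-\bm\mu\cdot\bm F+\gamma\,\hat{\bm n}\cdot\hat{\bm s}
+g\mu_{\rm B}\,\hat{\bm s}\cdot\bm B ,
\label{eq:h}
\end{equation}
with $\bm F$ along $z$ and $\bm B$ along $x$. Here $\hat{\bm n}$ is the rotational angular momentum, $\hat{\bm s}$ is the electron spin and $\gamma\ne0$ is the spin-rotation constant. Two identical bosonic molecules, with reduced mass $\mu_{\rm red}$, interact through
\begin{equation}
\hat H_{\rm dd}=\sum_{ij}\frac{T_{ij}\,\mu_{1i}\mu_{2j}}{4\pi\epsilon_0R^3},
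\qquad T_{ij}=\delta_{ij}-3\hat R_i\hat R_j .
\label{eq:dd}
\end{equation}
We write $\tau=T_{zz}=1-3\cos^2\theta$. The model omits nuclear spins, anisotropy of the $g$ factor, magnetic dipolar forces and electronic dispersion.

Both molecules are initially in a nondegenerate eigenstate $|+\rangle$ of $\hat h$. Reflection in the $yz$ plane is a symmetry of $\hat h$, and so is reflection in the $xz$ plane combined with time reversal. The space-fixed dipole $d$ of $|+\rangle$ therefore lies exactly along $z$.

As in ref.\ \cite{MH}, we use a finite basis. It has rotor functions up to any fixed $n_{\max}\ge5$ and contains all symmetrized products of the resulting eigenstates of $\hat h$. We include even partial waves up to $L_{\max}$ for $|{++}\rangle$, and up to $L_{\max}+2$ for the other pair states. The label P denotes the $p$ channels of $|{++}\rangle$, and Q denotes all others.

\subsection{Reduced units}

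The dipolar scales are $R_3=2\mu_{\rm red}\mu^2/(4\pi\epsilon_0\hbar^2)$ and $E_3=\hbar^2/(2\mu_{\rm red}R_3^2)$ \cite{Gonzalez}. We define
\begin{equation}
\tilde\gamma=\frac{|\gamma|}{E_3},\quad \eps=\tilde\gamma^{-1/6},\quad
\kappa=\frac{|\gamma|}{b},\quad R_\gamma=\frac{R_3}{\tilde\gamma^{1/4}} .
\end{equation}
From here on, dipoles are in units of $\mu$ and internal energies are in units of $|\gamma|$, unless stated otherwise. The dipolar length is
\begin{equation}
a_{\rm dd}=\tfrac13d^2R_3=\tfrac13DR_\gamma,\qquad D=d^2\eps^{-3/2}.
\end{equation}
We use two radial variables, $\xi=R/(\eps^2R_3)$ and $r=R/R_\gamma=\eps^{1/2}\xi$. At the entrance threshold, the radial functions satisfy
\begin{equation}
\eps^2\psi_{\xi\xi}=W\psi,\quad
W=\begin{pmatrix}0&0\\0&E\end{pmatrix}+\frac{A}{\xi^3}+\frac{\eps^2\hat L^2}{\xi^2}.
\label{eq:cc}
\end{equation}
The matrix $E$ contains the thresholds $E_j$ of the Q channels, measured from that of $|{++}\rangle$. The Hermitian matrix $A$ represents Eq.\ (\ref{eq:dd}), and $A_{\rm PP}=\eps^{3/2}D\tau$.

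\subsection{Scattering length and loss}

For a negative number $t$ we take $t^{1/2}=-i|t|^{1/2}$. Short-range loss is represented by the usual fully absorbing condition \cite{Clary,MH},
\begin{equation}
\eps\psi_\xi=W^{1/2}\psi\quad\text{at }\xi=\rho .
\label{eq:bc}
\end{equation}
This allows only inward-travelling or inward-decaying waves on each adiabat. The radius $\rho$ is independent of $\eps$, so the boundary is at $r_0=\rho\eps^{1/2}$, far inside the turning point when $\eps$ is small.

At long range we allow no incoming or growing waves in the Q channels. In the entrance channels we require $\psi_{\rm P}=r e_0+f(r)$, where $e_0$ is the s wave and $f$ and $rf_r$ are bounded. The complex scattering length, in units of $R_\gamma$, is
\begin{equation}
a=\alpha-i\beta=-\lim_{r\to\infty}\langle e_0,f\rangle .
\end{equation}
The threshold rate coefficient for total loss, inelastic plus short-range, is $8\pi\hbar R_\gamma\beta/\mu_{\rm red}$.

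\subsection{Effective potential}
\label{sec:eff}

Second-order perturbation theory gives the operator $-\nabla^2+V$ in the variable $\bm r$, with
\begin{equation}
V=\frac{D\tau}{r^3}+\frac{C_6(\hat{\bm R})}{r^6},\quad
C_6=-\sum_j\frac{|\langle j|A(\hat{\bm R})|{++}\rangle|^2}{E_j}.
\label{eq:V}
\end{equation}
The sum runs over all other pair states. Because the Q channels extend to $L_{\max}+2$, the matrix of $C_6$ in the entrance channels is exactly $-A_{\rm PQ}E^{-1}A_{\rm QP}$.

Suppose that $C_6\ge c_6>0$ in all directions. Let $\mathcal D$ be the completion of the smooth, compactly supported, even functions on $\mathbb R^3\setminus\{0\}$ in the norm $\|\varphi\|^2=\int(|\nabla\varphi|^2+r^{-6}|\varphi|^2)$. Define
\begin{equation}
\mathcal E[\varphi]=\int\left(|\nabla\varphi|^2+V|\varphi|^2\right)d^3r .
\end{equation}
We call $V$ \emph{subcritical} if $\mathcal E[\varphi]>0$ for every nonzero $\varphi\in\mathcal D$. Such a potential has neither a bound state nor a zero-energy resonance.

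The dipolar term is $o(r^{-6})$ at the origin and $o(r^{-2})$ at infinity. By Hardy's inequality and Rellich's theorem, it is a compact form on $\mathcal D$. Subcriticality thus implies $\mathcal E[\varphi]\ge c\|\varphi\|^2$, and it survives small uniform changes in $C_6$.

Let $\chi$ be a smooth radial function that is 0 near the origin and 1 at large $r$, and set $q=(-\nabla^2+V)\chi$. Since $q=O(r^{-3})$, it is a bounded functional on $\mathcal D$. For subcritical $V$ the scattering length has the variational form \cite{LSSY}
\begin{align}
4\pi a_V&=\min_{\varphi\in\mathcal D}\mathcal E[\chi+\varphi]\nonumber\\
&=\min_{\varphi\in\mathcal D}\left\{\mathcal E[\chi]+2\,{\rm Re}\langle q,\varphi\rangle+\mathcal E[\varphi]\right\},
\label{eq:var}
\end{align}
with angular integrals done first. The minimizer is the zero-energy solution, and Green's identity equates the minimum to the surface integral of its radial derivative at infinity. Equation (\ref{eq:var}) is continuous and increasing in $C_6$. Restricting it to $L\le L_{\max}$ gives a value $a_V(L_{\max})$. This tends to $a_V$ as $L_{\max}\to\infty$, because finite partial-wave sums are dense in $\mathcal D$.

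\subsection{Accuracy of the effective potential}

The effective potential contains no information about loss. The following result bounds the loss and shows that $V$ gives the right scattering length.

\begin{proposition}
\label{prop:cc}
Fix the basis. Let $E$, $A_{\rm PQ}$, $A_{\rm QQ}$ and $D$ depend continuously on parameters in a compact set. Suppose throughout this set that $E$ is invertible, $C_6\ge c_6>0$ and $V$ is subcritical. Fix a sufficiently large $\rho$. Then, for small $\eps$, the scattering length of Eqs.\ (\ref{eq:cc}) and (\ref{eq:bc}) exists and is continuous in the parameters. As $\eps\to0$,
\begin{equation}
\alpha\to a_V(L_{\max}),\qquad 0\le\beta\le Ce^{-c/\eps},
\end{equation}
uniformly in the parameters, for some $C,c>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: exact decoupling.} We use block diagonalization in a complex sector, following the method of Sibuya and Wasow \cite{Wasow}. With $y=(\psi,\eps\psi_\xi)$, Eq.\ (\ref{eq:cc}) becomes $\eps y_\xi=[M+G(\xi)]y$, where $M$ is constant and $G=O(\xi^{-2})$. The matrix $M$ has three invariant subspaces:
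\begin{itemize}
\item $S_0$, the entrance channels, on which $M^2=0$;
\item $S_{\rm out}$, the outgoing and decaying waves, with eigenvalues $-E_j^{1/2}$;
\item $S_{\rm in}$, the incoming and growing waves, with eigenvalues $E_j^{1/2}$.
\end{itemize}
Let block 1 be either $S_0$ or $S_{\rm out}$, and block 2 the sum of the other two spaces. The relation $y_2=X(\xi)y_1$ is preserved by the equation if
\begin{align}
\eps X_\xi&=\mathcal LX+N(X),\qquad \mathcal LX=M_2X-XM_1,\label{eq:ric}\\
N(X)&=G_{21}+G_{22}X-XG_{11}-XG_{12}X .\nonumber
\end{align}
Here $G_{21}=O(\xi^{-m})$, with $m=3$ for $S_0$ and $m=2$ for $S_{\rm out}$.

Every eigenvalue $\lambda$ of $\mathcal L$ is nonzero. It lies in the closed fourth quadrant, on the positive imaginary axis or on the negative real axis. To these three classes we assign $\zeta=e^{i\pi/4}$, $e^{-i\pi/6}$ and $e^{2i\pi/3}$, respectively, so that ${\rm Re}(\lambda\zeta)>0$. Let $\Pi_\zeta$ be the corresponding spectral projections. On the sector $-\pi/6<\arg(\xi-\rho/2)<2\pi/3$, consider
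\begin{equation}
X(\xi)=-\sum_\zeta\zeta\int_0^\infty e^{-t\zeta\mathcal L}\,\Pi_\zeta\,N(X)(\xi+\eps t\zeta)\,dt .
\label{eq:fix}
\end{equation}
Each ray stays in the sector, and $|\xi+\eps t\zeta|\ge|\xi|/2\ge\rho/8$. The kernels decay exponentially in $t$. The integral operator is therefore bounded on analytic functions in the norm $\sup|\xi|^m\|X\|$, independently of $\rho$ and of $\eps\le1$. On a fixed ball in this norm, $N$ has Lipschitz constant $O(\rho^{-2})$.

For large $\rho$, Eq.\ (\ref{eq:fix}) is thus a contraction. Its fixed point solves Eq.\ (\ref{eq:ric}), is $O(\xi^{-m})$ and is continuous in the parameters. For real $\xi\ge\rho$, Cauchy's estimate gives $X_\xi=O(\xi^{-m-1})$. Hence
\begin{equation}
X=X^{\rm ad}+O(\eps\xi^{-m-1}),
\label{eq:ad}
\end{equation}
where $X^{\rm ad}$ is the small solution of $\mathcal LX+N(X)=0$. The graph of $X^{\rm ad}$ is the corresponding spectral subspace of $M+G(\xi)$.

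We have obtained two families of exact solutions, $y_0$ and $y_{\rm out}$. Their sum is a graph over $S_0\oplus S_{\rm out}$ with slope $O(\xi^{-2})$. For any solution, its distance $\eta\in S_{\rm in}$ from this graph obeys $\eps\eta_\xi=[M_{\rm in}+O(\xi^{-2})]\eta$. The matrix $M_{\rm in}$ is diagonalizable and its eigenvalues have nonnegative real parts, so no nonzero $\eta$ tends to zero. Our long-range conditions imply $\eta\to0$, and hence $y=y_0+y_{\rm out}$.

The solutions $y_{\rm out}$ are bounded, and their $S_0$ and $S_{\rm in}$ components are $O(\xi^{-2})$. The long-range conditions and the value of $a$ therefore involve only the entrance wavefunction of $y_0$, which we call $\phi$.

\emph{Step 2: equation for $\phi$.} For $S_0$ we have $X^{\rm ad}={\rm diag}(Z,Z)$, where $Z=-E^{-1}A_{\rm QP}\xi^{-3}+O(\xi^{-5})$. Substituting Eq.\ (\ref{eq:ad}) into the P rows of Eq.\ (\ref{eq:cc}) gives
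\begin{equation}
\phi''=\Big[\frac{\hat L^2}{r^2}+V+O\Big(\frac{\eps^{1/2}}{r^7}\Big)\Big]\phi
+O\Big(\frac{\eps^3}{r^7}\Big)\phi' .
\label{eq:red}
\end{equation}
Primes denote $d/dr$. The remainders are matrices, with bounds independent of $\rho$.

For large $\rho$ and then small $\eps$, the $p$ entrance eigenvalues of $W(\rho)$ are positive and of order $\rho^{-6}$. The others are close to the $E_j$. Condition (\ref{eq:bc}) selects the vectors $(\psi,W^{1/2}\psi)$. This space is transverse to the sum of the two adiabatic graphs, uniformly as $\eps\to0$. It meets their sum in the $p$-dimensional space where $\psi$ lies on the entrance adiabats.

By Eq.\ (\ref{eq:ad}), its intersection with the sum of the exact graphs is also $p$-dimensional and differs by $O(\eps)$. In particular $|y_{\rm out}(\rho)|=O(\eps)|y_0(\rho)|$. Since $Z(\rho)$ is small, the quantity $J={\rm Re}\langle\phi,\phi'\rangle$ satisfies
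\begin{equation}
J(r_0)\ge c_\rho\,\eps^{-3/2}|y_0(\rho)|^2,\qquad c_\rho>0 .
\label{eq:J0}
\end{equation}

\emph{Step 3: decay under the barrier.} Fix $r_1$ so small that $2Dr_1^3\le c_6/4$. On $[r_0,r_1]$, the remainders in Eq.\ (\ref{eq:red}) are $O(\rho^{-1})r^{-6}$ and $O(\eps)r^{-3}$. For large $\rho$ and small $\eps$, it follows that
\begin{equation}
J'\ge\tfrac12|\phi'|^2+\tfrac14c_6r^{-6}|\phi|^2\ge(c_6/2)^{1/2}r^{-3}|J| .
\label{eq:conv}
\end{equation}
Integration gives
\begin{equation}
J(r_0)\le CJ(r_1)e^{-c/\eps},\qquad c=(c_6/8)^{1/2}\rho^{-2}.
\label{eq:decay}
\end{equation}

\emph{Step 4: matching.} Take any sequence $\eps\to0$ with convergent parameters. The solutions allowed by Eq.\ (\ref{eq:bc}) give a $p$-dimensional space of data $(\phi,\phi')$ at $r_1$. Along a subsequence these spaces converge. Each limiting solution solves the zero-energy equation for $V$. It has finite energy on $(0,r_1]$, by integration of the first inequality in Eq.\ (\ref{eq:conv}). Finite-energy solutions are determined uniquely by $\phi(r_1)$, because $V>0$ on $(0,r_1]$. The limit is therefore exactly the space of regular solutions for $V$.

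For $r\ge r_2$, write $\phi=re_0+f$ and invert $d^2/dr^2-\hat L^2/r^2$ with $f(r_2)$ prescribed. The inhomogeneous term is $O(r^{-2})$ for $L>0$. It is $O(r^{-5})$ for $L=0$, since $\tau$ has zero mean. Both give bounded $f$. The terms linear in $f$ define an operator of size $O(1/r_2)$ in the norm $\sup(|f|+r|f'|)$. For large $r_2$, the outer solutions thus form an affine space parametrized by $f(r_2)$. This space and the associated value of $a$ depend continuously on the remainders in Eq.\ (\ref{eq:red}).

Matching the inner and outer solutions gives $2p$ linear equations in $2p$ unknowns. The limiting system is nonsingular, since a null vector would give a nonzero $\varphi\in\mathcal D$ with $\mathcal E[\varphi]=0$. The solution therefore exists for small $\eps$ and converges. Hence $a\to a_V(L_{\max})$ and $J(r_1)$ stays bounded. The sequence was arbitrary, so both statements are uniform. Continuity at fixed $\eps$ follows from that of the matching system.

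\emph{Step 5: loss.} The solution $y_0$ satisfies the full coupled equations, so its flux ${\rm Im}\langle\psi,\psi'\rangle$ is constant. At infinity its Q components vanish and the flux is $-\beta$. At the inner boundary the flux has modulus at most $\eps^{-3/2}|y_0(\rho)|^2$. Equations (\ref{eq:J0}) and (\ref{eq:decay}) now give $|\beta|\le Ce^{-c/\eps}$. Finally, flux conservation for $y$ shows that $\beta$ is the sum of the absorbed and inelastic fluxes, so $\beta\ge0$.
\end{proof}

\section{Results}
\label{sec:results}

We now show that crossed fields satisfy the conditions of Proposition \ref{prop:cc} while leaving two parameters free. Table \ref{tab:rotor} lists the rotor states needed. Its entries may be checked by substitution, using the tridiagonal matrix of $b\hat{\bm n}^2-\mu F\cos\vartheta$ with
\[
\langle n{+}1,m|\cos\vartheta|n,m\rangle=\Big[\frac{(n+1)^2-m^2}{(2n+1)(2n+3)}\Big]^{1/2}.
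\]

\begin{table*}[t]
\caption{Rotor states at $F_{\rm X}$. The last two columns give magnitudes of dipole matrix elements from $|z\rangle$ and $|x\rangle$ to real states of each level. Each applies separately to every Cartesian component listed in parentheses.}
\label{tab:rotor}
\begin{ruledtabular}
\begin{tabular}{crrrrrrll}
& & \multicolumn{5}{c}{Free-rotor coefficients $c_n$} & & \\
$(\tilde n,m_n)$ & Energy$/b$ & $n=0$ & 1 & 2 & 3 & 4 & From $|z\rangle$ & From $|x\rangle$\\ \hline
$(0,0)$    & $-1.236$ & 0.827    & 0.546    & 0.130 & 0.016 & 0.001 & 0.346 $(z)$   & 0.500 $(x)$\\
$(1,\pm1)$ & 1.506    &          & 0.946    & 0.322 & 0.048 & 0.004 & 0.287 $(x,y)$ & 0.287 $(z)$\\
$(1,0)$    & 2.516    & $-0.549$ & 0.738    & 0.387 & 0.068 & 0.006 & 0.146 $(z)$   & 0.287 $(x)$\\
$(2,\pm2)$ & 5.754    &          &          & 0.980 & 0.197 & 0.020 & 0             & 0.433 $(x,y)$\\
$(2,\pm1)$ & 6.094    &          & $-0.324$ & 0.913 & 0.247 & 0.028 & 0.458 $(x,y)$ & 0.400 $(z)$\\
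$(2,0)$    & 6.268    & 0.118    & $-0.394$ & 0.873 & 0.259 & 0.031 & 0.512 $(z)$   & 0.213 $(x)$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Magnetic control of the dipole}

We write $|z\rangle$ for (1,0), and $|x\rangle$, $|y\rangle$ for the real combinations of $(1,\pm1)$. Their static dipoles are $d_0=-0.146$ and $d_1=0.287$, respectively. The transition dipole between $|z\rangle$ and $|x\rangle$ or $|y\rangle$ is $d_\perp=0.287$; its near equality to $d_1$ is accidental. Those from $|z\rangle$ to (0,0) and (2,0) are $t_0=0.346$ and $t_2=0.512$. Spin states $\up$ and $\dn$ are quantized along $\bm B$.

With rotor energies $e_{\tilde n m_n}$ in absolute units, define
\begin{align}
|\gamma|\Delta&=e_{10}-e_{11}-g\mu_{\rm B}B,\nonumber\\
|\gamma|\delta_0&=2e_{10}-e_{00}-e_{20}.
\end{align}
The right-hand side of the second equation crosses zero at $F_{\rm X}$ with slope $0.72\mu$, so the two fields set $\Delta$ and $\delta_0$ independently. We keep both bounded as $\kappa\to0$. The fields then approach $F_{\rm X}$ and
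\begin{equation}
B_{\rm X}=1.010\,b/(g\mu_{\rm B}).
\end{equation}
In this limit $\hat h/b$ is a fixed matrix plus an analytic perturbation of order $\kappa$. Degenerate perturbation theory gives the expressions below with errors $O(\kappa)$. This also holds for derivatives of the energy and dipole of $|+\rangle$ with respect to $\Delta$ and $\delta_0$.

The states $|z\dn\rangle$, $|x\up\rangle$ and $|y\up\rangle$ are degenerate at zeroth order. Spin-rotation coupling has no elements between $|x\rangle$ and $|y\rangle$ of equal spin, and no diagonal elements, because $\hat n_x$ changes $m_n$ by one. Its only element in the degenerate set connects $|z\dn\rangle$ to $|x\up\rangle$. This has magnitude $w/2$, where
\begin{equation}
w=|\langle x|\hat n_y|z\rangle|=\sum_n\sqrt{\tfrac{n(n+1)}2}\;c^{10}_nc^{11}_n=0.921 .
\end{equation}
With a suitable choice of phases, the mixed states are
\begin{equation}
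|+\rangle=u|z\dn\rangle+v|x\up\rangle,\quad
|-\rangle=u|x\up\rangle-v|z\dn\rangle ,
\end{equation}
where $u^2=1-v^2=\frac12(1+\Delta/\Omega)$ and $\Omega=(\Delta^2+w^2)^{1/2}$. The state $|+\rangle$ lies above $|-\rangle$ by $\Omega$ and above $|y\up\rangle$ by $u^2\Omega$. It is the highest of the three at every detuning and for either sign of $\gamma$, which is the reason for choosing perpendicular fields.

The two components of $|+\rangle$ have orthogonal spins, so its dipole is
\begin{equation}
d=u^2d_0+v^2d_1 .
\end{equation}
This rises monotonically from $d_0$ to $d_1$ as $B$ passes through the crossing. It vanishes at $u^2=0.663$, where $\Omega=0.975$.

\subsection{The shielding core}

A pair state is degenerate with $|{++}\rangle$ at zeroth order if its rotor energy is $2e_{10}$, $e_{10}+e_{11}$ or $2e_{11}$, for zero, one or two spins up, respectively. Levels with $\tilde n\ge3$ lie above $8.7b$ and cannot contribute. Table \ref{tab:rotor} then shows that the only such states are:
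\begin{itemize}
\item pairs formed from $|+\rangle$, $|-\rangle$ and $|y\up\rangle$;
\item the exchanged pairs $z\up+x\dn$ and $z\up+y\dn$;
\item the F\"orster pair $(0,0)\dn+(2,0)\dn$.
\end{itemize}
Pairs containing $|y\up\rangle$ lie below $|{++}\rangle$ and are not coupled to it at this order. With $d'=uv(d_1-d_0)$ and $\delta=\delta_0+\Omega-\Delta$, the other thresholds and couplings are, up to phases,
\[
\begin{array}{ccc}
\text{pair state }j & E_j & \langle j|A|{++}\rangle\\ \hline
|{+-}\rangle & -\Omega & \sqrt2\,dd'\,\tau\\
|{--}\rangle & -2\Omega & d'^2\,\tau\\
(0,0)\dn+(2,0)\dn & -\delta & \sqrt2\,u^2t_0t_2\,\tau\\
z\up+x\dn & -\Omega & \sqrt2\,uv\,d_\perp^2\,T_{xx}\\
z\up+y\dn & -\Omega & \sqrt2\,uv\,d_\perp^2\,T_{xy}
\end{array}
\]
For $\delta>0$, every nearby threshold lies strictly below the entrance threshold. Thus $E$ is invertible for small $\kappa$, and every resonant contribution to $C_6$ is repulsive. All remaining states have $|E_j|$ of order $1/\kappa$. Equation (\ref{eq:V}) becomes
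\begin{align}
C_6&=K\tau^2+K'\,(T_{xx}^2+T_{xy}^2)+O(\kappa),\label{eq:C6}\\
K&=\frac{d'^4+4d^2d'^2}{2\Omega}+\frac{2u^4t_0^2t_2^2}{\delta},\quad
K'=\frac{2u^2v^2d_\perp^4}{\Omega}.\nonumber
\end{align}

The term in $K$ vanishes at the magic angle. The term in $K'$ fills this hole. It arises because the molecules exchange rotational states while keeping their spins. To see that no hole remains, note that
\begin{equation}
T_{xx}^2+T_{xy}^2=1+3\hat R_x^2\tau,\qquad 3\hat R_x^2\le2+\tau .
\end{equation}
The sum is therefore at least 1 when $\tau\ge0$ and at least $(1+\tau)^2$ when $\tau<0$. Minimizing over $\tau$ gives
\begin{equation}
C_6\ge\frac{KK'}{K+K'}-O(\kappa)
\label{eq:pos}
\end{equation}
in every direction.

The map from $(\Delta,\delta_0)$ to $(d,\delta)$ has nonzero Jacobian. For small $\kappa$, the exact dipole $d$ and the defect $\delta$ may thus be used in place of the fields, with $d$ near zero and $\delta$ in any fixed compact subset of $(0,\infty)$. At $d=0$,
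\begin{gather}
K=K_0+0.0276/\delta,\nonumber\\
K_0=9.0\times10^{-4},\qquad K'=3.1\times10^{-3}.
\label{eq:K}
\end{gather}
At fixed dipole, $K$ can therefore take any value above $K_0$.

\subsection{Range of the scattering length}

Let $V_K$ be the potential (\ref{eq:V}) with $C_6$ given by the leading terms of Eq.\ (\ref{eq:C6}), and $K'$ fixed by Eq.\ (\ref{eq:K}). Write $a(K)$ for its scattering length. Define the target set
\begin{equation}
\mathcal T=\{D\ge\tfrac32,\ \alpha\in\mathbb R\}\cup\{D\ge0,\ \alpha\ge\tfrac15\}.
\end{equation}

\begin{proposition}
\label{prop:range}
For each $(D,\alpha_*)\in\mathcal T$ there are $K_+>K_->K_0$ such that $V_K$ is subcritical for all $K\ge K_-$ and $a(K_-)<\alpha_*<a(K_+)$.
\end{proposition}

\begin{proof}
\emph{Large $K$.} Completing the square, and using $|\tau|\le2$, gives
\begin{equation}
V_K\ge-\min\Big(\frac{D^2}{4K},\frac{2D}{r^3}\Big)\ge-\frac{(D^4/K)^{1/3}}{r^2}.
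\end{equation}
By Hardy's inequality, $V_K$ is subcritical for $K>64D^4$.

Fix $K_1>64(2D)^4$ and write $V_K=\frac12(U_1+U_2)$ with $U_2=(2K-K_1)\tau^2/r^6$. Then $U_1$ is independent of $K$ and is subcritical by the same bound. Minimizing the two halves of Eq.\ (\ref{eq:var}) separately gives $a(K)\ge\frac12(a_{U_1}+a_{U_2})$, where $a_{U_2}$ is defined by the infimum. Since $U_2$ is nonnegative and nonzero, $a_{U_2}>0$. By scaling, it is proportional to $(2K-K_1)^{1/4}$. Hence $a(K)\to+\infty$.

\emph{Small $K$.} There are two cases. Suppose first that $V_{K_0}$ is not subcritical. The subcritical values then form an interval $(K_c,\infty)$ with $K_c\ge K_0$. At $K_c$ the form $\mathcal E$ is nonnegative and has a null vector $\varphi_0$. Its modulus is also a null vector, so we may take $\varphi_0>0$ by the strong maximum principle.

Let $Y(r)/r$ be the spherical mean of $\varphi_0$. Positivity and the zero-energy equation give $|Y''|\le CY/r^3$ at large $r$. Thus $Y$ solves a scalar equation with a potential that is $O(r^{-3})$. Any nonzero solution of such an equation either grows linearly or has a nonzero limit. Linear growth is excluded by $\varphi_0\in\mathcal D$, so $Y(\infty)>0$. Green's identity gives $\langle q,\varphi_0\rangle=-4\pi Y(\infty)$. Using $t\varphi_0$ in Eq.\ (\ref{eq:var}), we find
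\[
\limsup_{K\downarrow K_c}4\pi a(K)\le\mathcal E[\chi]-8\pi tY(\infty)
\]
for every $t>0$. Hence $a(K)\to-\infty$, and a suitable $K_-$ exists for any $\alpha_*$.

This case always applies when $D\ge3/2$. Take $\varphi=r^{-2}e^{-\lambda/2r^2}\cos^2\theta$. The angular averages of $\hat L^2$, $\tau$, $\tau^2$ and $T_{xx}^2+T_{xy}^2$ are $8/3$, $-8/7$, $12/7$ and $5/7$. The radial integrals are Gaussian in $1/r$. At $K=K_0$ they give
\begin{equation}
\frac{\mathcal E[\varphi]}{\int r^{-4}\varphi^2}
=\frac{53\lambda}{18}+\frac{5(12K_0+5K')}{14\lambda}-\frac{32D}{21}\sqrt{\frac\lambda\pi}.
\end{equation}
For $\lambda=0.1$ this is less than $0.39-0.27D$, which is negative.

In the second case $V_{K_0}$ is subcritical. Then $D<3/2$, so $\alpha_*\ge1/5$. Restrict Eq.\ (\ref{eq:var}) to radial functions. The dipolar term drops out, and the scattering length of an isotropic $r^{-6}$ repulsion gives
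\begin{equation}
a(K_0)\le\frac{\Gamma(3/4)}{2\Gamma(5/4)}\Big(\frac{4K_0+7K'}{5}\Big)^{1/4}<0.19 .
\end{equation}
By continuity, any $K_-$ slightly above $K_0$ will do.
\end{proof}

\subsection{Independent control}

These results combine to give control of the full coupled-channel problem.

\begin{theorem}
Choose $(D,\alpha_*)\in\mathcal T$. Fix, in this order, $L_{\max}$ sufficiently large, $\kappa>0$ sufficiently small and $\rho$ sufficiently large. There are constants $C,c>0$ such that, for all sufficiently large $\tilde\gamma$, there are perpendicular static fields $F$ and $B$ for which:
\begin{enumerate}
\item the dipolar length is exactly $DR_\gamma/3$;
\item the real part of the coupled-channel scattering length is exactly $\alpha_*R_\gamma$;
\item the effective potential (\ref{eq:V}) has a repulsive core in every direction and no bound state;
\item the total loss satisfies $\beta\le C\exp(-c\tilde\gamma^{1/6})$.
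\end{enumerate}
\end{theorem}

\begin{proof}
Take $K_\pm$ from Proposition \ref{prop:range}. Its strict inequalities persist for large $L_{\max}$. By Eq.\ (\ref{eq:K}), $[K_-,K_+]$ corresponds to a compact interval $I\subset(0,\infty)$ of defects $\delta$.

For $\delta\in I$, the exact $C_6$ differs from that of $V_K$ by $O(\kappa)+O(|d|)$, uniformly in direction. Choose $\kappa$ and $d_{\max}$ so small that the following hold for $\delta\in I$ and $|d|\le d_{\max}$, with $D$ held at its target value. The matrix $E$ is invertible, $C_6$ is positive by Eq.\ (\ref{eq:pos}), and $V$ is subcritical. In addition, $a_V(L_{\max})-\alpha_*$ has opposite signs at the two ends of $I$ and is bounded away from zero there.

Now set $d=D^{1/2}\tilde\gamma^{-1/8}$, which is below $d_{\max}$ for large $\tilde\gamma$. This gives statements 1 and 3 throughout $I$, and Proposition \ref{prop:cc} gives statement 4. It also shows that $\alpha-\alpha_*$ is continuous on $I$ and changes sign. At a zero of this function, statement 2 holds.
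\end{proof}

Every ratio of scattering length to dipolar length is thus available without a field-linked state. This includes a purely dipolar interaction, with $\alpha=0$, and the regime where the scattering length exceeds $a_{\rm dd}$. It also includes a purely repulsive interaction, with $a_{\rm dd}=0$.

\subsection{CaF, SrF and BaF}

\begin{table}[t]
\caption{Rounded molecular constants (see refs.\ \cite{QB,CaF}) and the scales derived from them.}
\label{tab:mol}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $^{40}$CaF & $^{88}$SrF & $^{138}$BaF\\ \hline
$b/h$ (GHz) & 10.27 & 7.49 & 6.47\\
$\mu$ (D) & 3.07 & 3.5 & 3.17\\
$\gamma/h$ (MHz) & 39.7 & 74.8 & 80.9\\
$\kappa$ & 0.0039 & 0.0100 & 0.0125\\
$\tilde\gamma$ & $1.6\times10^7$ & $3.0\times10^8$ & $7.0\times10^8$\\
$R_\gamma$ ($a_0$) & 2500 & 2800 & 2700\\
$F_{\rm X}$ (kV/cm) & 21.6 & 13.8 & 13.2\\
$B_{\rm X}$ (T) & 0.370 & 0.270 & 0.233\\
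\end{tabular}
\end{ruledtabular}
\end{table}

This subsection gives estimates for real molecules and is not part of the proof. Table \ref{tab:mol} lists the scales for three molecules that can be laser-cooled. The dipole changes over a field range of order $|\gamma|/g\mu_{\rm B}$, which is 14 to 29~G. The state $|+\rangle$ connects adiabatically to $(1,0)\dn$ below the crossing.

Since $K'$ is numerically small, the remainder in Eq.\ (\ref{eq:C6}) needs attention. At first order in $\kappa$, it consists of small relative changes in the resonant terms and a sum over nonresonant pair states. Because $\hat H_{\rm dd}$ conserves each spin, this sum is an average over the rotor pairs $zz$, $zx$ and $xx$, with weights $u^4$, $2u^2v^2$ and $v^4$. At $d=0$, the levels in Table \ref{tab:rotor} give
\begin{align}
C_6^{\rm nr}/\kappa\approx{}&-0.02\,\tau^2-0.05\,T_{xx}^2-0.06\,T_{xy}^2\nonumber\\
&-0.012\,T_{yy}^2+0.05\,T_{xz}^2+0.09\,T_{yz}^2 .
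\end{align}
The least favorable molecule is BaF. It has $K'/\kappa\approx0.25$, and $K/\kappa>0.6$ for $\delta\le4$. Subtracting 0.02 and 0.06 from $K/\kappa$ and $K'/\kappa$ in Eq.\ (\ref{eq:pos}), and using $T_{yy}^2\le4$, leaves $C_6\gtrsim0.09\kappa$. At this order, the core is repulsive in every direction for all three molecules.

The value $D=3/2$ corresponds to $a_{\rm dd}\approx1300\,a_0$. It requires $|d|\approx0.15$ for CaF and about 0.10 for SrF and BaF. At such dipoles $u$ and $v$ differ appreciably from their values at $d=0$, so the boundaries of $\mathcal T$ will shift. Equation (\ref{eq:C6}) includes this dependence.

Nuclear spin must also be included in quantitative work. An isotropic hyperfine interaction does not act on the rotor. At first order it conserves the nuclear spin projection along $\bm B$ and shifts the resonant field. The anisotropic hyperfine constant is about $\gamma/10$ in BaF, but is comparable to $\gamma$ in CaF. Proposition \ref{prop:cc} permits such additional channels, but its conditions must then be checked again.

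\section{Conclusions}
\label{sec:conclusions}

We have shown that two static fields can set the scattering length and dipole of a shielded $^2\Sigma$ molecule independently. The magnetic field controls the dipole by mixing rotor states of opposite orientation. The electric field controls the size of the repulsive core through the F\"orster defect. The same mixing opens an exchange channel that makes the core repulsive at the magic angle.

The single curve of interactions available with an electric field \cite{MH} is thereby replaced by a two-dimensional region. It contains every real scattering length for $a_{\rm dd}\ge R_\gamma/2$, and every scattering length above $R_\gamma/5$ for any $a_{\rm dd}\ge0$. Each point is reached without a field-linked state into which three molecules could recombine. Unlike the methods of refs.\ \cite{Double,Wang,Ho}, this needs no microwave power or polarization control and is unaffected by microwave phase noise.

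The result has limits. The method needs an electron spin, so it does not apply to ground-state alkali dimers. It cannot produce the negative dipolar lengths that microwaves allow. The theorem is asymptotic, and its constants depend on the target, the basis and the absorbing radius. It does not give a numerical loss rate for any molecule, or show that the loss is lower than with microwaves. Those questions require coupled-channel calculations with hyperfine structure. BaF is a natural first case, because it combines large $\tilde\gamma$ with weak hyperfine anisotropy.

\section*{Data availability statement}

No simulations or measurements were performed. Numerical values follow from the stated formulas and tables.

\end{document}
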